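# On the Cost of Smart Contracts in Multi-Party Cross-Chain Swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Herlihy's model of cross-chain swaps, $n$ parties exchange assets along the arcs of a strongly connected digraph, and each transfer is governed by a smart contract on its own blockchain. Two parties can swap using hash time-lock contracts, which read one short secret. The known protocols for arbitrary digraphs use contracts whose input grows with $n$, and it has been open whether this can be avoided. Earlier impossibility results concern only hashlock-based contracts, and say nothing about succinct proofs, trusted setup or interactive contracts. We prove a lower bound that covers all of these. Whatever contracts and cryptography an atomic protocol uses, an honest party may have to post $n^{1-o(1)}$ bits to a single contract, even in digraphs of bounded degree. In complete digraphs, protocols with $O(n)$ rounds need $\Omega(n)$ bits on a constant fraction of all contracts. The bounds are essentially tight, since $n+O(\lambda)$ bits suffice for every digraph, where $\lambda$ is the security parameter.

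## 1 Introduction

Multi-party cross-chain swaps were formalized by Herlihy [11]. A swap is given by a strongly connected digraph on $n$ parties, where an arc $(u,v)$ stands for an asset that $u$ has agreed to hand over to $v$. The assets reside on different blockchains, and each is controlled by a smart contract that cannot see the other chains. An *atomic* protocol must transfer all assets when everybody cooperates. It must also ensure that an honest party never gives up an asset without receiving all that it was promised, even if all other parties collude.

If the digraph is a cycle, the problem is solved by *hash time-lock contracts* (HTLCs). An HTLC releases its asset when shown one secret before one deadline, so its cost does not depend on $n$. Herlihy's protocol for arbitrary digraphs is much heavier: its contracts store the digraph and verify chains of up to $n$ signatures. He asked whether this use of signatures can be reduced. Imoto et al. [13] removed the digraph from the contracts, but a claim may still carry $n$ signatures. Clark, Georgiou, Poon and Chrobak [4] showed that HTLCs, with one secret per party and no other interaction, work exactly for the digraphs that they call reuniclus.

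The negative part of [4] is specific to one kind of contract, and there are many plausible ways around it. A contract could verify a succinct proof in place of a signature chain. The parties could prepare correlated keys off-chain. A contract could accept a claim optimistically and settle disputes by a short challenge game. So the question behind [11, 4] remained open: *Can every swap be carried out with contracts whose cost, like that of an HTLC, is small compared to the number of parties?*

*Our contributions.* We show that the answer is no. We define the *cost* of a contract as the largest number of bits that an honest party may have to post to it. A contract can be any program, and can interact with the parties for many rounds. Its code, a trusted setup, and all off-chain communication are free of charge. The parties run in polynomial time and may use any cryptography. (The definitions are in Section 3.)

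**Theorem 1.**

(a) *In every atomic protocol for the complete digraphs $K_n$ that takes $O(n)$ rounds, there are $n/2$ parties such that each contract between two of them has cost $\Omega(n)$.*

(b) *There is an explicit infinite family of strongly connected digraphs, with in-degrees and out-degrees at most $9$, for which the following holds. For every atomic protocol, every constant $\gamma>0$ and all sufficiently large $n$, some contract has cost at least $n^{1-\gamma}$. The same is true for the complete digraphs.*

Part (b) allows any polynomial number of rounds. Part (a) covers the time-optimal protocols, since $n$ rounds are necessary for $K_n$ (Section 5.1). The theorem holds even if the security parameter $\lambda$ is a tiny power of $n$, so it excludes costs such as $\mathrm{poly}(\lambda)\cdot n^{0.99}$.

In Section 4 we give a protocol for all strongly connected digraphs with $n+2$ rounds and cost $n+O(\lambda)$. It is a variant of the protocol in [13], and we include it to show that Theorem 1(a) is tight up to a constant factor and Theorem 1(b) up to a factor $n^{o(1)}$. Informally, the signatures in a chain can be compressed, but the list of signers cannot.

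Theorem 1 also applies to the natural extension of HTLCs in which a contract has several *clauses*, each consisting of a set of hashlocks and a timeout. We call these *list contracts*.

**Corollary 1.** *On the digraphs in Theorem 1(b), every atomic protocol that uses list contracts has a contract with $2^{n^{1-o(1)}}$ clauses, however the hashlocks are generated.*

The proof of Theorem 1 is in Section 5. We wire copies of the parties' programs into a long network, with a refund at one end and a completed swap at the other. The copies that are cheated must separate the two ends. Safety implies that a copy can be cheated only if another copy of the same party is nearby. We then assign parties to copies at random. An argument from communication complexity shows that a region attached to the network by two cheap contracts can detect only a few such repetitions, and so contains only a few cheated copies among those whose party is not repeated inside it. Finally, we construct networks that so few cheated copies cannot separate.

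Our bounds concern the worst case under attack; executions in which all parties cooperate may be cheaper. We do not know whether the factor $n^{o(1)}$ in Theorem 1(b) can be removed.

*Related work.* Deadlines that grow with the number of signatures go back to the broadcast protocol of Dolev and Strong [7]. Dübler et al. [8] implement swaps on arbitrary digraphs with simple payment conditions, by unfolding the digraph into a tree. This tree can have exponential size, and Corollary 1 shows that such growth is unavoidable for list contracts. Adaptor signatures remove the need for scripts in two-party swaps [15]. Herlihy, Liskov and Shrira [12] also consider a shared blockchain whose decisions all contracts can verify; this is an additional trust assumption, outside our model. For broadcast, lower bounds on the number of messages and of rounds are known [6, 2, 10]. We are not aware of an earlier lower bound on the input size of general swap contracts.

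Our proof builds on three classical ideas. Networks of copies come from the covering argument of Fischer, Lynch and Merritt [9]. Cutting off communication at successive rounds is as in Cleve [5] and Garay et al. [10]. Lemma 5 is a variant of Razborov's corruption lemma for set disjointness [14], and its proof follows his method and the information-theoretic approach of [1].

## 2 Graph Terminology

Digraphs have no loops or parallel arcs. By $K_n$ we denote the digraph on $n$ vertices that has all $n(n-1)$ arcs. Paths are directed, but the *distance* between two vertices is measured in the underlying undirected graph. A *matching* is a set of arcs no two of which share a vertex. Logarithms are to base $2$.

## 3 Multi-Party Asset Swaps

A swap is a strongly connected digraph $G=(V,A)$ with $n\ge 2$ parties. We identify an arc $(u,v)$ with its asset and with its contract, and call $u$ the *seller* and $v$ the *buyer*. As in [11], a party is *underwater* if at least one of its outgoing assets is transferred and at least one of its incoming assets is not.

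**Setup.** Before the protocol starts, a trusted dealer draws a random value $\omega$. It consists of a public string and a private string for each party, correlated in any way. It may also specify stateless public oracles, such as a random oracle. A party's coins are included in its private string, so after the setup the parties are deterministic. For the lower bound, a preliminary phase in which no asset is committed can be treated as part of the setup, because the adversary can follow the protocol during that phase.

**Communication.** There are $T$ synchronous rounds, and each arc has its own *ledger*. In each round a party can send private messages to other parties and *post* a message on any ledger. Both become visible at the end of the round. A ledger records the author and the round of each post. The *view* of a party consists of the private messages it receives and the contents of all ledgers. Its actions in round $t$ are determined by $\omega$ and by its view of the rounds before $t$.

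**Contracts.** The contract of an arc $e$ is an arbitrary function of the public part of $\omega$ and the final ledger of $e$. It determines whether the asset is transferred or stays with the seller. We require only that *the asset is not transferred if the seller has posted nothing on this ledger*.

This definition includes stateful contracts, contracts that verify proofs, and dispute games between the seller and the buyer. It retains the assumptions that make the problem a cross-chain one: a contract cannot read another ledger or hold a secret, and no trusted party or device takes part after the setup.

**Protocol properties.** We consider protocols for infinite families of digraphs. The number of rounds and the parties' running time are polynomial in $n$, and the security parameter $\lambda$ is polynomially related to $n$. A function is *negligible* if it is $n^{-c}$ or less for each constant $c$ and all large $n$. The *conforming execution* is the one in which all parties follow the protocol.

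- *Liveness:* In the conforming execution all assets are transferred, except with negligible probability.
- *Safety:* A party that follows the protocol ends up underwater only with negligible probability, even if all other parties are controlled by a non-uniform polynomial-time adversary.

We call a protocol *atomic* if it is live and safe. Herlihy's definition also requires a strong Nash equilibrium, which for strongly connected digraphs follows from these two properties ([11, Lemma 3.3], [4, Lemma 1]).

**Cost.** The *cost* of a contract is the maximum, over all setups and views, of the number of bits that its seller or its buyer posts to it when following the protocol. Posts are encoded together with their round numbers.

Nothing is lost by taking the maximum over all views. Suppose that polynomial-time attacks make an honest party exceed $b$ bits on a contract only with negligible probability. Then we can instruct this party to stop posting there when it would exceed $b$ bits, and the protocol remains atomic.

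The lower bound uses only a weaker property. A contract is *$b$-bounded* if, for each fixed $\omega$, its seller and its buyer each have at most $2^b$ possible sequences of posts on it, over all views. A contract of cost $b$ is $(b+1)$-bounded.

**List contracts.** The clauses of a list contract are fixed in the setup. A hashlock is a value $H(s)$, where $H$ is a one-way permutation and $s$ is a secret. The seller posts at most once, to escrow the asset. The buyer posts at most once, to name a clause and give the secrets of all its hashlocks before its timeout.

## 4 An Atomic Protocol with Linear Cost

The protocol below follows Imoto et al. [13], with secrets added up as in a multi-signature scheme [3]. Let $g$ generate a group of prime order $p=2^{O(\lambda)}$ in which discrete logarithms are hard. The setup gives each party $v$ two random secrets $a_v,s_v\in\mathbb Z_p$, and publishes $g^{a_v}$ and $g^{s_v}$.

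A *claim* is a triple $(a,S,s)$ with $\emptyset\ne S\subseteq V$. A contract accepts a claim posted by its buyer in round $t$, and transfers the asset, if the seller escrowed the asset in round $1$ and
$$
g^a=\prod_{x\in V}g^{a_x},\qquad g^s=\prod_{x\in S}g^{s_x},\qquad t\le |S|+2 .
$$

**Protocol** for a party $v$:

- *In round $1$:* Escrow all outgoing assets.
- *In round $2$:* If all incoming assets are escrowed, send $a_v$ to all parties. Otherwise halt.
- *In round $3$:* If all values $a_x$ were received and are correct, post $(\sum_x a_x,\{v\},s_v)$ to all incoming contracts and halt.
- *Otherwise, in rounds $3,\dots,n+2$:* If an outgoing contract has accepted a claim in an earlier round, let $(a,S,s)$ be the earliest such claim, with ties broken in a fixed order. Post $(a,S\cup\{v\},s+s_v)$ to all incoming contracts and halt.

**Theorem 2.** *If discrete logarithms are hard, this protocol is atomic for every strongly connected digraph. It takes $n+2$ rounds, and each contract has cost $n+O(\lambda)$.*

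*Proof.* A claim consists of an $n$-bit vector and two elements of $\mathbb Z_p$, which gives the cost.

*Liveness.* In the conforming execution, every party makes valid claims in round $3$.

*Safety.* Let $v$ be honest, and let $(a,S,s)$ be the earliest claim accepted by one of its outgoing contracts, say in round $t$. Consider two events: $v$ never sends $a_v$; or $v\in S$ although $v$ has not posted a claim by round $t$. In the first event $a_v=a-\sum_{x\ne v}a_x$, and in the second $s_v=s-\sum_{x\in S\setminus\{v\}}s_x$. In both, $v$ has not yet used the secret in question. An algorithm that uses a discrete logarithm challenge as the corresponding public key, and generates all other secrets itself, can therefore run the execution up to this point and recover the logarithm. So both events have negligible probability.

Assume that neither occurs. Then all incoming assets of $v$ are escrowed. If $v$ uses the rule for round $3$, its claims are accepted. Otherwise $v\notin S$, and $v$ posts $(a,S\cup\{v\},s+s_v)$ in round $\max(3,t+1)\le |S|+3$. These claims are accepted too. ∎

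## 5 A Lower Bound for Arbitrary Contracts

In this section we prove Theorem 1. We show the stronger statement that the contracts in question are not $b$-bounded, for $b=\Omega(n)$ in part (a) and $b=n^{1-\gamma}$ in part (b). This also proves Corollary 1. Indeed, since $H$ is a permutation, each clause can be opened in only one way, so a list contract with $k$ clauses is $\log(1+kT)$-bounded.

Throughout, we fix an atomic protocol for $G$. Section 5.1 defines networks of copies, and Section 5.2 bounds the number of underwater copies behind a small cut. Sections 5.3 and 5.4 construct the networks for the two parts of the theorem.

### 5.1 Basic Properties of Atomic Protocols

A *network* is a digraph whose vertices we call *nodes* and whose arcs we call *links*. Each node $c$ has a party $\pi(c)\in V$ and a *cut-off* $\kappa(c)\in\{0,\dots,T\}$, subject to two conditions:

- **(n1)** For each link $(c,c')$, the pair $(\pi(c),\pi(c'))$ is an arc of $G$, called the contract of this link. Distinct links at the same node have distinct contracts.
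- **(n2)** The cut-offs of nodes at distance at most $T$ differ by at most $1$.

Fix $\omega$, and let $E$ be the conforming execution with setup $\omega$. We run the network for $T$ rounds. Each node $c$ runs the program of $\pi(c)$ with setup $\omega$, on the following view.

- It receives the private messages that $\pi(c)$ receives in $E$ up to round $\kappa(c)$, and no others. The private messages that $c$ sends are discarded.
- On the contract of a link between $c$ and $c'$, it sees its own posts, the posts of $c'$, and the posts that the remaining $n-2$ parties make in $E$ up to round $\max(\kappa(c),\kappa(c'))$.
- On every other contract, it sees its own posts and the posts that the other parties make in $E$ up to round $\kappa(c)$.

Thus the two ends of a link see the same ledger on its contract, and agree on whether its asset is transferred. We call $c$ *underwater* if $\pi(c)$ is underwater according to the ledgers in the view of $c$.

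**Lemma 2.** *Up to round $\kappa(c)$, the view of a node $c$ equals the view of $\pi(c)$ in $E$. Hence its actions agree with $E$ up to round $\kappa(c)+1$.*

*Proof.* We use induction on the round $t$, for all nodes at once. Let $t\le\kappa(c)$. By (n2), $c$ and its neighbors have cut-offs at least $t-1$. So their views agree with $E$ before round $t$, and their posts in round $t$ agree with $E$. Everything else that $c$ sees in round $t$ is copied from $E$. ∎

A *source* is a node with cut-off $0$ and no incoming links. A *target* is a node with cut-off $T$.

**Lemma 3.** *If all assets are transferred in $E$, then every path from a source to a target contains an underwater node.*

*Proof.* Call a node *short* if, in its view, some incoming asset of its party is not transferred. A source is short, because its party has an incoming arc in $G$, and the source sees no post of the seller on that ledger. If a node is short but not underwater, then none of its outgoing assets is transferred, so all its out-neighbors are short. By Lemma 2, a target is not short. ∎

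The next lemma is the only place where we use safety. Call a node $c$ *solitary* if no other node within distance $T$ of $c$ has party $\pi(c)$.

**Lemma 4.** *Fix a polynomial bound on the number of nodes. There is a negligible $\varepsilon=\varepsilon(n)$ such that, in every network within this bound, each solitary node is underwater with probability at most $\varepsilon$ over $\omega$.*

*Proof.* Let $c$ be solitary and $v=\pi(c)$. We describe an adversary that controls all parties other than $v$ and gives the honest $v$ exactly the view of $c$. It maintains two private simulations.

First, it runs the programs of all corrupted parties honestly for rounds $1,\dots,\kappa(c)+1$ (at most $T$), feeding them the real actions of $v$. As long as $v$ has the view of $c$, Lemma 2 shows that these actions agree with $E$. So the adversary learns these rounds of $E$ as they happen.

Second, it runs all nodes other than $c$ within distance $T$ of $c$, with the real $v$ in the place of $c$. None of these nodes has party $v$, so the adversary has their private strings. By (n2) their cut-offs are at most $\kappa(c)+1$, so the first simulation supplies the parts of their views that come from $E$. Links leading to more distant nodes are ignored.

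In the real execution, the corrupted parties send and post exactly what the view of $c$ prescribes. We verify this by induction on the rounds, together with the claim that a simulated node at distance $d$ has its correct view up to round $T-d$. In a round $t\le T-d$, the neighbors of this node are at distance at most $d+1\le T$ from $c$. Their views are correct up to round $t-1$, so their posts in round $t$ are correct, as required. In particular, the neighbors of $c$ make the correct posts in all $T$ rounds. All actions needed from the adversary in round $t$ depend only on earlier rounds, so it can produce them on time.

Hence $v$ is underwater exactly when $c$ is. The adversary runs in polynomial time, given the network and $c$ as advice. Choosing the worst network and node for each $n$, and applying safety, gives $\varepsilon$. ∎

As a first application, $T\ge n$ for $K_n$ and large $n$. Take a path that runs $T+1$ times through all parties in the same order, with cut-offs $0,1,\dots,T$ in the successive passes. If $T<n$, this is a network in which all nodes are solitary, and Lemmas 3 and 4 contradict liveness.

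### 5.2 Cuts with Two Contracts

When $T$ is larger, parties must repeat within distance $T$. We now show that most repetitions are harmless if they are separated by cheap contracts. We begin with an inequality about rectangles.

Let $\mu$ be the distribution on pairs $(X,Y)\in\{1,2,3\}^N\times\{1,2,3\}^N$ in which the coordinates $(X_j,Y_j)$ are independent, each uniform over the six pairs with $X_j\ne Y_j$. Let $\nu_j$ be the same distribution, except that $(X_j,Y_j)$ is uniform over the three pairs with $X_j=Y_j$.

**Lemma 5.** *Let $R=\mathcal X\times\mathcal Y$, and let $R_j=\mathcal X\times\mathcal Y_j$ with $\mathcal Y_j\subseteq\mathcal Y$ for $j=1,\dots,N$. Then*
$$
\sum_{j}\mu(R_j)\;\le\;2\sum_j\nu_j(R_j)+300\,\mu(R)\log\frac1{\mu(R)} .
$$

*Proof.* Join two of the six pairs $(x,y)$ with $x\neq y$ by an edge if they agree in one entry. This gives a hexagon. To sample from $\mu$, choose independent uniform edges $W_1,\dots,W_N$, and let $(X_j,Y_j)$ be a uniform endpoint of $W_j$. Write $W=(W_1,\dots,W_N)$.

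Let $h$ be the binary entropy function. For $u,v\ge0$ put
$$
\Phi(u,v)=\frac{u+v}{2}\Bigl(1-h\Bigl(\frac{u}{u+v}\Bigr)\Bigr),
$$
with $\Phi(0,0)=0$. This function is symmetric and nonnegative. Since $1-h(1/3)>0.08$,
$$
\Phi(u,v)\ge u/25\qquad\text{whenever } v\le u/2. \tag{1}
$$

Given $W$, the pair $(X,Y)$ is uniform on a set of $2^N$ points. Let $\rho=\Pr[R\mid W]$. Let $u_j,v_j$ be the probabilities of $R$ given $W$ and each of the two endpoints of $W_j$, so that $(u_j+v_j)/2=\rho$. Put $\Phi_j=\Phi(u_j,v_j)$.

If $\rho>0$, then given $W$ and $R$ the pair $(X,Y)$ has entropy $N-\log(1/\rho)$. By subadditivity, this entropy is at most $\sum_j h(u_j/(u_j+v_j))$. Hence $\sum_j\Phi_j\le\rho\log(1/\rho)$, which also holds for $\rho=0$. By concavity,
$$
\sum_j\mathbb E[\Phi_j]\le\mu(R)\log\frac1{\mu(R)}. \tag{2}
$$

Now fix $j$ and all edges other than $W_j$. On each edge one of the two entries is constant, so the remaining coordinates of $X$ are independent of the remaining coordinates of $Y$. Let $f(x)$ be the probability that $X\in\mathcal X$ when $X_j$ is set to $x$. Define $g(y)$ in the same way for $\mathcal Y$, and $g_j(y)\le g(y)$ for $\mathcal Y_j$. The probability of $R$ at the endpoint $(x,y)$ is then $f(x)g(y)$. Let $\Psi$ be the sum of $\Phi_j$ over the six values of $W_j$. We claim that for all $x\ne y$,
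$$
f(x)g_j(y)\le 2f(y)g_j(y)+50\,\Psi. \tag{3}
$$
This is clear if $f(y)\ge f(x)/2$. So assume that $f(y)<f(x)/2$, and let $z$ be the third value.

*Case 1:* $g(z)\le g(y)/2$. Applying (1) to the edge between $(x,y)$ and $(x,z)$ gives $\Psi\ge f(x)g(y)/25$.

*Case 2:* $g(z)>g(y)/2$. Applying (1) to the edge between $(x,z)$ and $(y,z)$ gives $\Psi\ge f(x)g(z)/25\ge f(x)g(y)/50$.

This proves (3). Averaging (3) over the six pairs $(x,y)$ and over the fixed edges gives $\mu(R_j)\le2\nu_j(R_j)+300\,\mathbb E[\Phi_j]$. Summing over $j$ and using (2) completes the proof. ∎

**Skeletons.** A *skeleton* is a digraph with cut-offs satisfying (n2), in which each node has a *position*. A position is a set of one or three parties, and distinct positions are disjoint. For each link $(c,c')$, the digraph $G$ must contain all arcs from the position of $c$ to the position of $c'$. The in-neighbors of each node must have distinct positions, and so must its out-neighbors. Then any assignment of parties to nodes from their positions satisfies (n1), and gives a network.

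We use the following *random assignment*. In each three-element position we choose a uniformly random *reserved* party. Each node with this position then gets one of the two other parties, uniformly. All these choices are independent of each other and of $\omega$.

A *window* of a skeleton is a pair of node sets $Q\subseteq I$ with the following properties:

- **(w1)** At most two links have exactly one end in $I$. We call them the *boundary links*.
- **(w2)** Each node of $Q$ has a three-element position. This is not the position of any other node of $I$, nor of any end of a boundary link.

Nodes outside $I$ may share positions with nodes of $Q$, so the nodes of $Q$ need not be solitary.

**Lemma 6.** *Consider a window in a skeleton of polynomial size, and suppose that all contracts that its boundary links can have are $b$-bounded. For every $\theta\ge1$, under the random assignment,*
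$$
\Pr[\text{at least }\theta\text{ nodes of }Q\text{ are underwater}]\;\le\;2^{4b-\theta/600}+4n\varepsilon .
$$

*Proof.* Let $Q=\{c_1,\dots,c_N\}$, where $N\le n$ by (w2). Number the parties in each position by $1,2,3$. Let $X_j$ be the reserved party in the position of $c_j$, and let $Y_j=\pi(c_j)$. Then $(X,Y)$ has distribution $\mu$.

Let $\xi$ denote the remaining randomness. It consists of $\omega$, the reserved parties of the other positions, and, for each node outside $Q$, a coin that selects the first or the second unreserved party of its position. It is independent of $(X,Y)$.

Fix $\xi$. Every pair $(X,Y)$, whether or not it is in the support of $\mu$, now defines a network. By (w2), the parties of the nodes in $I$ depend only on $Y$, those of the other nodes depend only on $X$, and those at the ends of the boundary links are fixed.

Let the *transcript* consist of the posts that the ends of the boundary links make on these links. There are at most $2^{4b}$ transcripts. For a transcript $\sigma$, define $\mathcal X_\sigma$ as the set of $X$ for which the nodes outside $I$, when shown the posts from $I$ listed in $\sigma$, make their own posts as listed in $\sigma$. Define $\mathcal Y_\sigma$ symmetrically. By induction on the rounds, $(X,Y)$ produces $\sigma$ if and only if $(X,Y)\in\mathcal X_\sigma\times\mathcal Y_\sigma$. In that case, the views of all nodes in $I$ are determined by $Y$ and $\sigma$.

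Let $R_\sigma$ be the set of pairs that produce $\sigma$ and make at least $\theta$ nodes of $Q$ underwater. Let $R_{\sigma,j}$ be its subset on which $c_j$ is underwater. Both sets are products with first factor $\mathcal X_\sigma$, so Lemma 5 gives
$$
\theta\,\mu(R_\sigma)\le\sum_j\mu(R_{\sigma,j})\le2\sum_j\nu_j(R_{\sigma,j})+300\,\mu(R_\sigma)\log\frac1{\mu(R_\sigma)} .
$$
If $\mu(R_\sigma)\ge2^{-\theta/600}$, the last term is at most $\theta\mu(R_\sigma)/2$. As $\theta\ge 1$, in all cases we obtain
$$
\mu(R_\sigma)\le2^{-\theta/600}+4\sum_j\nu_j(R_{\sigma,j}).
$$
Sum this over $\sigma$ and average over $\xi$. The probability in the lemma is then at most
$$
2^{4b-\theta/600}+4\sum_j\Pr_{\xi,\;(X,Y)\sim\nu_j}[c_j\text{ is underwater}].
$$
Under $\nu_j$, the node $c_j$ has the reserved party of its position, which no other node has. So $c_j$ is solitary, and by Lemma 4 each term of the sum is at most $\varepsilon$. ∎

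We will use Lemma 6 with $\theta=n^{\Omega(1)}$ and $b\le\theta/4800$. Its bound is then negligible.

### 5.3 Proof of Theorem 1(a)

Let $G=K_n$ and $T=O(n)$, with $n$ large. Put
$$
M=\lfloor n/4\rfloor,\qquad \ell=\lceil T/M\rceil,\qquad N=\lfloor n/(6\ell)\rfloor,\qquad b=N/4800 .
$$
Then $\ell=O(1)$ and $b=\Omega(n)$.

It suffices to show that there is no matching of $M$ contracts that are $b$-bounded. For then a maximal matching of $b$-bounded contracts covers fewer than $n/2$ parties, and no contract between two uncovered parties is $b$-bounded.

Suppose that $(u_0,v_0),\dots,(u_{M-1},v_{M-1})$ is such a matching. Each of its parties forms a one-element position. From the other parties, of which there are at least $n/2$, form $N\ell$ three-element positions $P_{j,k}$, for $1\le j\le N$ and $1\le k\le\ell$.

The skeleton consists of *hubs* and *bundles*. For $i=0,\dots,MT$, hub $i$ is a link from a node with party $u_{i\bmod M}$ to a node with party $v_{i\bmod M}$. For $i<MT$, bundle $i$ consists of $N$ disjoint paths with $\ell$ nodes each, where the $j$-th path has positions $P_{j,1},\dots,P_{j,\ell}$. The second node of hub $i$ is linked to the first node of each path, and the last node of each path is linked to the first node of hub $i+1$. Hub $i$ and bundle $i$ have cut-off $\lfloor i/M\rfloor$.

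Crossing $M$ bundles takes at least $M(\ell+1)>T$ links. Therefore (n2) holds, and all hub nodes are solitary. The skeleton has polynomial size. Its first node is a source and its last node is a target.

For each $i$, let $Q$ be bundle $i$, and let $I$ consist of $Q$ and the two adjacent hub nodes. This is a window, and its boundary links are the links of hubs $i$ and $i+1$, whose contracts are $b$-bounded. Apply Lemma 6 with $\theta=N$, Lemma 4, and the union bound. Except with negligible probability, no hub node is underwater and each bundle has fewer than $N$ underwater nodes.

In that case each bundle contains a path with no underwater node. These paths and the hubs form a path from the source to the target with no underwater node. By Lemma 3, not all assets are transferred in $E$. This contradicts liveness. ∎

### 5.4 Proof of Theorem 1(b)

The hubs in Section 5.3 have large degree, and there are too few of them when $T$ is large. We overcome both problems with a recursive skeleton that has windows at every scale.

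**The digraphs $G_r$.** Fix an integer $r\ge1$. For a binary string $w$, let $\langle w\rangle$ be its suffix of length $\min(|w|,r)$, and let $w^*$ be $w$ with its last bit flipped. For each $d=1,\dots,r^2$ and each string $u$ of length $\min(d,r)$, there are two positions, $\mathrm{in}(d,u)$ and $\mathrm{out}(d,u)$. Each consists of three new parties. The digraph $G_r$ has all nine arcs from a position to another in each of the following cases, where $x\in\{0,1\}$ and the first line applies for $d<r^2$:
$$
\begin{aligned}
&\mathrm{in}(d,u)\to\mathrm{in}(d+1,\langle ux\rangle), &&\mathrm{out}(d+1,\langle ux\rangle)\to\mathrm{out}(d,u),\\
&\mathrm{in}(d,u)\to\mathrm{out}(d,u), &&\mathrm{out}(d,u)\to\mathrm{in}(d,u^*).
\end{aligned}
$$
Each position has at most three predecessors and three successors, so in-degrees and out-degrees are at most $9$. The four positions with $d=1$ form a cycle, and every position can reach this cycle and be reached from it. So $G_r$ is strongly connected. It has $\Theta(r^22^r)$ parties.

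We prove the bound for every strongly connected $G$ that contains $G_r$ as a subgraph and has $n=\Theta(r^22^r)$ parties. This covers $G_r$ itself, and also $K_n$, by taking the largest $r$ for which $G_r$ has at most $n$ parties.

**The skeleton.** Fix an integer constant $q\ge3$ with $2/q<\gamma$. Put
$$
D=q\lceil\log T\rceil+1,\qquad m=2^{\lceil r/q\rceil},\qquad \theta=\frac{2^r}{4m^2r}.
$$
As $T$ is polynomial in $n$, we have $D=O(r)$, so $D\le r^2$ for large $n$. Also $\theta\ge2^{r(1-2/q)}/(16r)$, so $\theta/4800\ge n^{1-\gamma}$ for large $n$. Towards a contradiction, suppose that all contracts are $(\theta/4800)$-bounded.

For each string $w$ with $1\le|w|\le D$ we define a *gadget* $\Gamma(w)$ of *depth* $d=|w|$. It has an *entry* node with position $\mathrm{in}(d,\langle w\rangle)$ and an *exit* node with position $\mathrm{out}(d,\langle w\rangle)$. If $d=D$, the entry is linked to the exit. If $d<D$, the gadget also contains two *children*, $\Gamma(w0)$ and $\Gamma(w1)$, attached in one of two ways.

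- If $q$ divides $d$, they are *in series*. The entry is linked to the entry of $\Gamma(w0)$, the exit of $\Gamma(w0)$ to the entry of $\Gamma(w1)$, and the exit of $\Gamma(w1)$ to the exit.
- Otherwise they are *in parallel*. The entry is linked to the entries of both children, and the exits of both children are linked to the exit.

The skeleton is a chain of *top gadgets* $\Gamma_0,\dots,\Gamma_T$, with the exit of each linked to the entry of the next. Here $\Gamma_t$ is a copy of $\Gamma(t\bmod2)$ in which all nodes have cut-off $t$. The entry of $\Gamma_0$ is a source and the exit of $\Gamma_T$ is a target. From now on, "gadget" means an occurrence of a gadget in this chain.

The conditions on positions follow directly from the definition of $G_r$. The number of nodes is $O(T2^D)=O(T^{q+1})$, which is polynomial. Each series step at least doubles the distance from entry to exit, and there are $\lceil\log T\rceil$ depths with series steps. So nodes separated by a whole top gadget are at distance more than $T$, and (n2) holds.

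Call a gadget *bad* if its entry or its exit is underwater. Except with negligible probability, the following two properties hold.

- **(g1)** *No gadget of depth at most $r$ is bad.* At these depths a position determines the whole string $w$. Two nodes with such a position lie in different top gadgets with indices of equal parity, and are separated by a whole top gadget. So they are solitary, and Lemma 4 applies.
- **(g2)** *For each gadget $\Gamma$ of depth $d\le D-r$, fewer than $\theta$ of its $2^r$ descendants of depth $d+r$ are bad.* Let $I$ be the set of nodes of $\Gamma$, and let $Q$ consist of the entries and exits of these descendants. Their strings differ in the last $r$ bits, so each position of a node of $Q$ occurs once in $I$. At most two links join $I$ to the rest, and their ends have depth at most $d$. So this is a window, and Lemma 6 applies.

Call a gadget *blocked* if every path in it from its entry to its exit contains an underwater node.

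**Claim 7.** *If (g1) and (g2) hold, then no top gadget is blocked.*

*Proof.* Among the descendants $j$ levels below a gadget $\Gamma$, let $\alpha_j(\Gamma)$ be the fraction that are bad and $\beta_j(\Gamma)$ the fraction that are blocked. The case $j=0$ refers to $\Gamma$ itself, and both values are $0$ if there are no such descendants.

A gadget that is blocked but not bad has children. If they are in parallel, both are blocked, and if they are in series, at least one is. Hence $\beta_j\le\alpha_j+\beta_{j+1}$ at a parallel step, and $\beta_j\le\alpha_j+2\beta_{j+1}$ at a series step. Any $r$ consecutive depths include at most $\lceil r/q\rceil$ series steps, so
$$
\beta_0(\Gamma)\le m\Bigl(\beta_r(\Gamma)+\sum_{j<r}\alpha_j(\Gamma)\Bigr). \tag{4}
$$

We show that $\beta_r(\Gamma)\le1/(2m)$ for every gadget $\Gamma$, by induction in order of decreasing depth. This is trivial if $\Gamma$ has no descendants $r$ levels below it. Otherwise, let $\Gamma'$ be such a descendant. If $\Gamma'$ is blocked, then (4) and the inductive assumption give $\sum_{j<r}\alpha_j(\Gamma')\ge1/(2m)$. Averaging over $\Gamma'$, we get
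$$
\beta_r(\Gamma)\le2m\sum_{j<r}\alpha_{r+j}(\Gamma).
$$
Each $\alpha_{r+j}(\Gamma)$ is either $0$ or the average of $\alpha_r$ over the descendants $j$ levels below $\Gamma$. By (g2) it is at most $\theta/2^r$. Therefore $\beta_r(\Gamma)\le2mr\theta/2^r=1/(2m)$, completing the induction.

For a top gadget $\Gamma$, property (g1) gives $\alpha_j(\Gamma)=0$ for all $j<r$. Then (4) gives $\beta_0(\Gamma)\le1/2$, so $\Gamma$ is not blocked. ∎

By Claim 7, except with negligible probability there is a path through all top gadgets, from the source to the target, with no underwater node. By Lemma 3 this contradicts liveness. So some contract is not $(\theta/4800)$-bounded, and the proof of Theorem 1 is complete. ∎
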